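# On the exact efficiency of Chatterjee-type rank correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chatterjee's rank correlation estimates a measure $\xi$ that identifies both independence and functional dependence, but it has little power. Lin and Han (2023) used many right nearest neighbors to bring its detection rate close to the parametric one in the Gaussian model. We determine the best possible performance, with exact constants. At every distribution with continuous marginals, a weighted version of their coefficient attains the best error exponent available to any consistent estimator of $\xi$, and its fluctuations have the semiparametrically efficient variance. No smoothness is assumed. Among all such estimators it also gives the best test of independence, in Bahadur's sense, against every alternative. At vanishing significance levels it is at least as efficient as Hoeffding's $D$, Blum–Kiefer–Rosenblatt's $R$ and Bergsma–Dassios's $\tau^*$ in every regular local direction, and its efficiency in the Gaussian model is $\pi/\sqrt{12}\approx0.907$. We then allow the measure to change. A new rank correlation identifies both independence and functional dependence and is fully efficient in all regular local directions at once. No coefficient that identifies functional dependence has efficiency bounded away from zero over all fixed alternatives.

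## 1 Introduction

Let $(X_1,Y_1),\ldots,(X_n,Y_n)$ be independent copies of a pair $(X,Y)$ with continuous marginals. A correlation coefficient is expected to report how strongly $Y$ depends on $X$, and also to provide a test of
$$H_0:\ X\text{ and }Y\text{ are independent.}$$
This paper asks how well a single coefficient can do both.

For the first task, Chatterjee (2021) gave a simple rank statistic $\xi_n$ that converges, without further assumptions, to the measure $\xi$ of Dette, Siburg and Stoimenov (2013). The measure lies in $[0,1]$ and

1. equals 0 exactly when $X$ and $Y$ are independent;
2. equals 1 exactly when $Y$ is almost surely a measurable function of $X$.

For the second task $\xi_n$ is weak. Unlike Hoeffding's $D$ and its relatives, it has no power against the usual contiguous alternatives (Cao and Bickel, 2020; Shi, Drton and Han, 2022), and its detection boundary is $n^{-1/4}$ (Auddy, Deb and Nandy, 2024). Deb, Ghosal and Sen (2020, Remark 4.3) conjectured that a growing number of neighbors might give information-theoretic efficiency. Lin and Han (2023) used $M$ right nearest neighbors and obtained a rate close to $n^{-1/2}$ in the Gaussian model. Azadkia and Dette (2026) found the Gaussian boundary of a kernel estimator. On the estimation side, Dette and Han (2026) showed that $\xi_n$ generally misses the semiparametric bound of Klein et al. (2024), and attained that bound by cross-fitting under regularity conditions.

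These results concern rates in particular models, or accuracy under regularity conditions. They leave open whether a coefficient can be *optimal* in the generality in which $\xi_n$ is *consistent*. They also leave open whether measuring dependence must cost power, a tension discussed by Bickel (2022) and observed empirically by Reshef et al. (2018). We answer both questions. The efficiency of a test will be the ratio of $-\log(p\text{-value})$ to $n$ times the mutual information, as in the theories of Bahadur (1967) and Kallenberg (1983).

**(i) Estimation.** A weighted right nearest neighbor coefficient $\xi^\circ_{n,M}$ obeys a large deviation principle at every distribution, with a rate that no consistent estimator of $\xi$ can improve (Theorem 3.1). Its normal and moderate deviations about its mean have the efficient variance (Theorem 3.2). The only conditions are $M\to\infty$ and $M/n\to0$.

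**(ii) The cost of estimating $\xi$.** Against every fixed alternative, both $\xi^\circ_{n,M}$ and Lin and Han's coefficient are optimal among consistent estimators of $\xi$ (Theorem 4.2). We compute the efficiency of $\xi^\circ_{n,M}$ in every regular local direction. It is never below that of $D$, $R$ or $\tau^*$ (Theorem 5.1), which reverses the comparison known for $\xi_n$.

**(iii) The cost of properties 1 and 2.** Locally there is none: a new measure with both properties has a rank coefficient of efficiency one in every regular direction (Theorem 5.2). Globally the cost is unavoidable: any coefficient whose limit has property 2 has worst-case efficiency zero (Theorem 4.3).

Large deviations of classical independence statistics are treated by Nikitin (1995), and rank tests that are optimal at a given alternative by Groeneboom, Lepage and Ruymgaart (1976). For $\xi_n$, the closest result we know is the moderate deviation theorem under $H_0$ of Liu, Shao and Xu (2026). Sanov's theorem does not apply directly, since $\xi$ is not weakly continuous (Bücher and Dette, 2025). We instead count types on growing partitions, in the tradition of Hoeffding (1965) and Tusnády (1977). The main step turns each arrangement of ranks into an actual distribution whose $\xi$ is close to the observed coefficient and whose relative entropy is the cost of the arrangement.

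**Paper organization.** Section 2 introduces the coefficients and the information bounds. Section 3 treats estimation, Section 4 tests of independence, and Section 5 local power. The main proofs are in Section 6 and the others in the appendix.

**Notation.** $\mathcal P_c$ is the set of laws on $\mathbb R^2$ with continuous marginals, and $P_0$ is the uniform law on $[0,1]^2$. A law and its $n$-fold product are denoted by the same letter. We write $\mathrm{KL}$ for relative entropy, $\mathrm{TV}(P,Q)=\sup_A|P(A)-Q(A)|$, and $I(P)=\mathrm{KL}(P\|P_X\otimes P_Y)$ for mutual information. The $L^2$ norm on $[0,1]$ or $[0,1]^2$ is $\|\cdot\|$. We set $\iota(v)=v$ and $e_k(v)=\sqrt2\cos(k\pi v)$. The letter $C$ denotes universal constants, and $a_n\sim b_n$ means $a_n/b_n\to1$.

## 2 Correlation measures and coefficients

### 2.1 Right nearest neighbor rank correlations

Let $U=F_X(X)$, $V=F_Y(Y)$ and $G_u(v)=P(V\le v\mid U=u)$. If $V'$ is a conditionally independent copy of $V$ given $U$, then
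$$\xi(P)=6\int_0^1\|G_u-\iota\|^2\,du=1-3\,\mathrm E|V-V'|. \tag{2.1}$$
Let $[i]$ be the index of the $i$-th smallest $X$, with $i$ read modulo $n$, and let $R_j$ be the rank of $Y_j$. Lin and Han's coefficient is
$$\xi_{n,M}=-2+\frac{6\sum_{i=1}^n\sum_{m=1}^M\min\{R_{[i]},R_{[i+m]}\}}{(n+1)\{nM+M(M+1)/4\}},$$
where, in this formula only, $R_{[i+m]}$ is replaced by $R_{[i]}$ when $i+m>n$. It is consistent when $M/n\to0$, and $\xi_{n,1}=\xi_n+O(1/n)$. We mainly study
$$\xi^\circ_{n,M}=1-\frac{3}{n(n+1)}\sum_{i=1}^n\sum_{m=1}^Mw_m\big|R_{[i+m]}-R_{[i]}\big|,\qquad w_m=\frac{2(M+1-m)}{M(M+1)}. \tag{2.2}$$
Unless stated otherwise, **$M\to\infty$ and $M/n\to0$** throughout.

**Remark 2.1 (Formulation and computation).** The quantity $1-\xi^\circ_{n,M}$ is the mean absolute difference of ranks within a window of $M+1$ consecutive points, averaged over all cyclic windows and divided by its null mean $(n+1)/3$. Under $H_0$ the coefficient is therefore centered and distribution-free. Sliding the window while storing its ranks in a binary indexed tree computes it in $O(n\log n)$ time for every $M$.

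### 2.2 Information bounds

We repeatedly use the entropy inequality
$$\int f\,dQ\le \mathrm{KL}(Q\|P)+\log\int e^f\,dP. \tag{2.3}$$
For an event $A$ concerning the sample, the choice $f=\mathbb 1_A\log\{1/P(A)\}$ gives
$$-\log P(A)\le\frac{n\,\mathrm{KL}(Q\|P)+\log2}{Q(A)}. \tag{2.4}$$
Call a statistic $T_n$ a *consistent estimator of $\xi$* if $T_n\to\xi(Q)$ in probability under every $Q\in\mathcal P_c$. It need not be based on ranks. Define
$$J_P(t)=\lim_{\epsilon\downarrow0}\ \inf\{\mathrm{KL}(Q\|P):Q\in\mathcal P_c,\ |\xi(Q)-t|<\epsilon\}.$$
Inequality (2.4) immediately yields the following classical bound.

**Proposition 2.1 (Bahadur, Zabell and Gupta, 1980).** *For every consistent estimator $T_n$ of $\xi$, every $P\in\mathcal P_c$ and every open $O\subset\mathbb R$,*
$$\liminf_{n\to\infty}\frac1n\log P(T_n\in O)\ge-\inf\{\mathrm{KL}(Q\|P):\xi(Q)\in O\}=-\inf_OJ_P.$$

Under independence the relevant quantity is the least information compatible with a given value of $\xi$:
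$$J(t)=\inf\{I(Q):Q\in\mathcal P_c,\ \xi(Q)=t\},\qquad0\le t<1.$$

**Proposition 2.2.** *The function $J$ is finite, convex, continuous and strictly increasing, and $J(t)=\inf\{I(Q):\xi(Q)\ge t\}$. Moreover $J(t)\ge\pi^2t/12$, and $J(t)\sim\pi^2t/12$ as $t\downarrow0$.*

## 3 Efficiency in estimation

Our first main result is that one statistic attains the bound of Proposition 2.1 at all distributions.

**Theorem 3.1 (Optimal error exponents).** *Let $P\in\mathcal P_c$ be arbitrary.*

*(i) The coefficient $\xi^\circ_{n,M}$ converges almost surely to $\xi(P)$ and satisfies the large deviation principle with speed $n$ and rate function $J_P$. In particular, for all but countably many $\epsilon>0$ and every consistent estimator $T_n$ of $\xi$,*
$$\lim_{n\to\infty}\frac1n\log P\big(|\xi^\circ_{n,M}-\xi(P)|>\epsilon\big)\le\liminf_{n\to\infty}\frac1n\log P\big(|T_n-\xi(P)|>\epsilon\big).$$

*(ii) Lin and Han's coefficient has the same upper tail: for every $t$,*
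$$\limsup_{n\to\infty}\frac1n\log P(\xi_{n,M}\ge t)\le-\inf_{[t,\infty)}J_P.$$

For smaller deviations the benchmark is the efficient influence function of $\xi$ (Klein et al., 2024; Dette and Han, 2026). In our notation it is $\psi=2(1-\xi)-3\phi$, where
$$\phi(u,v)=2\,\|\mathbb 1(v\le\cdot)-G_u\|^2+h(v),\qquad h(v)=2\,\mathrm E\big[G_U(v)\{1-G_U(v)\}\big].$$
Let $\sigma^2=\mathrm E\psi(U,V)^2$ be the semiparametric efficiency bound.

**Theorem 3.2 (Normal and moderate deviations).** *Let $P\in\mathcal P_c$ be arbitrary.*

*(i) We have*
$$\sqrt n\,(\xi^\circ_{n,M}-\mathrm E\xi^\circ_{n,M})=n^{-1/2}\sum_{i=1}^n\psi(U_i,V_i)+o_P(1),$$
*which converges in distribution to $N(0,\sigma^2)$.*

*(ii) If $\sigma>0$, $t_n\to0$ and $\sqrt n\,t_n\to\infty$, then for either sign*
$$\log P\big(\pm(\xi^\circ_{n,M}-\mathrm E\xi^\circ_{n,M})\ge t_n\big)\sim-nt_n^2/(2\sigma^2).$$

*(iii) We have $\mathrm E\xi^\circ_{n,M}=\xi-3b_n+O(1/n)$, where*
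$$b_n=\frac1n\sum_{i=1}^n\sum_{m=1}^Mw_m\,\mathrm E\|G_{U_{[i+m]}}-G_{U_{[i]}}\|^2\to0.$$

**Remark 3.1 (Centering).** If $u\mapsto G_u\in L^2$ is Hölder of order $\beta\in(1/4,1/2]$, Jensen's inequality gives $b_n=O((M/n)^{2\beta})$. The choice $M=\lceil\log n\rceil$ is then semiparametrically efficient in the usual sense for every such $\beta$. Without smoothness the bias may dominate, but it is nonpositive up to $O(1/n)$.

**Remark 3.2 (General covariates).** If $X$ has an atomless law on a standard Borel space, it can be mapped into $\mathbb R$ by a Borel isomorphism, as in Chatterjee (2022). This preserves $\xi$, $\sigma^2$ and relative entropy. Since Theorems 3.1 and 3.2 need no smoothness, they carry over to such $X$, as do the results of Section 4.

## 4 Tests of independence

### 4.1 Tail probabilities under the null

Under $H_0$ we have $\sigma=0$. The function $J$ then describes the tail, down to thresholds of any order larger than $1/M$.

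**Theorem 4.1 (Null tails).** *If $Mt_n\to\infty$ and $\limsup t_n<1$, then*
$$-\log P_0(\xi^\circ_{n,M}\ge t_n)\sim nJ(t_n).$$
*For fixed $t_n=t\in(0,1)$ the same holds for $\xi_{n,M}$.*

### 4.2 Efficiency against fixed alternatives

For a test that rejects for large $T_n$, let $p_n$ be $P_0(T_n\ge t)$ evaluated at the observed $t=T_n$. For a rank statistic this is the exact $p$-value. For other statistics, maximizing the tail over $H_0$ can only increase it, so our upper bounds on $-\log p_n$ remain valid. Under an alternative $P$ with $0<I(P)<\infty$, put
$$\mathrm{Eff}_n=\frac{-\log p_n}{n\,I(P)}.$$
Any valid $p$-value has $\mathrm Ep_n^{-\lambda}\le(1-\lambda)^{-1}$ under $H_0$, for $0<\lambda<1$. Hence (2.3) shows that for every valid test,
$$\limsup_{n\to\infty}\mathrm E[\mathrm{Eff}_n]\le1\quad\text{whenever }nI(P)\to\infty. \tag{4.1}$$
Here $P$ may depend on $n$.

**Theorem 4.2 (Optimal power).** *Let $P\in\mathcal P_c$ with $0<\xi(P)<1$.*

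*(i) For both $\xi^\circ_{n,M}$ and $\xi_{n,M}$, we have $-n^{-1}\log p_n\to J(\xi(P))$ almost surely.*

*(ii) For every consistent estimator of $\xi$, we have $-n^{-1}\log p_n\le J(\xi(P))+o_P(1)$.*

*(iii) If instead $M$ is fixed and $\xi(P)<1/(10M)$, then $\xi_{n,M}$ has $-n^{-1}\log p_n\le6M^2\xi(P)^2+o_P(1)$.*

Thus letting $M$ grow, however slowly, changes the exponent from at most quadratic to linear in $\xi$, and no other estimator of $\xi$ improves on it.

**Remark 4.1 (Optimality among all tests).** Fix $t\in(0,1)$ and the level $e^{-cn}$, as in a Bonferroni screen of exponentially many pairs. If $c<J(t)$, the tests in (i) have power tending to one against each $P$ with $\xi(P)\ge t$. If $c>J(t)$, no test at all has this property, by (2.4).

The limiting efficiency $J(\xi(P))/I(P)$ can be small. The next theorem shows that no other measure with property 2 avoids this.

**Theorem 4.3 (An unavoidable loss).** *Suppose that $T_n\to\Theta(P)\in[0,1]$ in probability under every $P\in\mathcal P_c$, and that $\Theta(P)=1$ exactly when $Y$ is almost surely a measurable function of $X$. Then for every $\epsilon>0$ there is a dependent copula $P$ with a bounded density under which $\mathrm{Eff}_n\le\epsilon+o_P(1)$.*

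## 5 Local power analysis

Rank tests depend on a distribution only through its copula, so we consider families of copulas.

**Assumption 5.1.** *The copulas $P_\theta$ have densities $c_\theta$ such that, as $\theta\downarrow0$, $(\sqrt{c_\theta}-1)/\theta\to s/2$ in $L^2$ for some $s\ne0$, and $I(P_\theta)\sim\theta^2\|s\|^2/2$.*

This covers the Gaussian model with correlation $\theta$, where $s(u,v)=\Phi^{-1}(u)\Phi^{-1}(v)$. It also covers all mixtures of $P_0$ with a copula having a square integrable density. The score has zero marginals, so $s(u,v)=\sum_{j,k\ge1}s_{jk}e_j(u)e_k(v)$. Define
$$\mathcal E_\xi(s)=\frac{\sum_{j,k}s_{jk}^2/k^2}{\sum_{j,k}s_{jk}^2},\qquad\mathcal E_D(s)=\frac{\sum_{j,k}s_{jk}^2/(jk)^2}{\sum_{j,k}s_{jk}^2}.$$
In this section the data follow $P_{\theta_n}$, where $\theta_n\to0$ and $\sqrt n\,\theta_n\to\infty$, possibly arbitrarily slowly.

**Theorem 5.1 (Local efficiency).** *Let Assumption 5.1 hold.*

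*(i) If $M\theta_n^2\to\infty$, then $\xi^\circ_{n,M}/\xi(P_{\theta_n})\to1$ and its test has $\mathrm{Eff}_n\to\mathcal E_\xi(s)$, both in probability.*

*(ii) If $T_n/\xi(P_{\theta_n})\to1$ in probability for every family satisfying Assumption 5.1, then the test based on $T_n$ has $\mathrm{Eff}_n\le\mathcal E_\xi(s)+o_P(1)$.*

*(iii) The tests based on the U-statistics $D$, $R$ and $\tau^*$ have $\mathrm{Eff}_n\le\mathcal E_D(s)+o_P(1)$.*

Clearly $\mathcal E_D(s)\le\mathcal E_\xi(s)$, with equality only if $s$ is $e_1(u)$ times a function of $v$.

**Remark 5.1 (The Gaussian model).** Let $\varphi$ be the standard normal density. Then $\mathcal E_\xi=\pi^2\int\varphi^3=\pi/\sqrt{12}\approx0.907$, while $\mathcal E_D=\pi^2/12\approx0.822$. Take any levels $\alpha_n\to0$ with $\log(1/\alpha_n)=o(n)$, and $M=o(n)$ with $M\log(1/\alpha_n)/n\to\infty$. If $\theta_n^2=2c\log(1/\alpha_n)/n$, the power of $\xi^\circ_{n,M}$ tends to one for $c>\sqrt{12}/\pi\approx1.103$ and to zero for $c<\sqrt{12}/\pi$. For $c<1$ no test has power tending to one.

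The remaining loss comes from the weights $k^{-2}$, which belong to $\xi$ itself. A different measure removes it. Let $B_1,B_2,\ldots$ be the binary digits of $V$, and define
$$\eta(P)=\sum_{k\ge1}\frac{r_k}{1+(2^k-1)r_k},\qquad r_k=\frac{I(X;B_k\mid B_1,\ldots,B_{k-1})}{\log2}\in[0,1]. \tag{5.1}$$
The $k$-th term has slope one at $r_k=0$ and increases to $2^{-k}$ at $r_k=1$. All digits therefore count equally near independence, but $\eta=1$ requires each of them to be determined.

To estimate $\eta$, take $K=2^\kappa$ and place observation $[i]$ in row $\lceil Ki/n\rceil$ and column $\lceil KR_{[i]}/n\rceil$ of a $K\times K$ table. Under the empirical law of this table, define $\hat r_k$ for $k\le\kappa$ as in (5.1), using the row in place of $X$ and the $\kappa$ binary digits of (column $-1$) in place of the $B_k$. Set
$$\eta_{n,K}=\sum_{k\le\kappa}\frac{\hat r_k}{1+(2^k-1)\hat r_k}.$$

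**Theorem 5.2 (A fully efficient coefficient).** *The measure $\eta$ lies in $[0,1]$ and has properties 1 and 2. Let $K\to\infty$.*

*(i) If $K^3=o(n)$, then $\eta_{n,K}\to\eta(P)$ in probability for every $P\in\mathcal P_c$.*

*(ii) If $K^3=o(n\theta_n^2)$, the test based on $\eta_{n,K}$ has $\mathrm{Eff}_n\to1$ in probability for every family satisfying Assumption 5.1.*

**Remark 5.2 (Scope).** These results concern vanishing levels, and $M$ and $K$ are chosen from $n$ and the level. At a fixed level one cannot expect full efficiency in all directions (Janssen, 2000). That omnibus tests can be fully efficient at vanishing levels was shown for goodness of fit by Inglot and Ledwina (1996). Related independence tests, based on smooth scores and on binary digits, are due to Kallenberg and Ledwina (1999) and Zhang (2019). The point of Theorem 5.2 is that full efficiency is compatible with consistently estimating a measure that has properties 1 and 2.

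## 6 Proof of the main results

The map $(x,y)\mapsto(F_X(x),F_Y(y))$ is one-to-one and order preserving in each coordinate on a set of full $P$-measure. It preserves the ranks, and also $\xi(Q)$ and $\mathrm{KL}(Q\|P)$ for all $Q\ll P$. We may therefore assume that $P$ is a copula and $(X,Y)=(U,V)$.

### 6.1 Proof of Theorem 3.1

For the law $Q$ of a pair $(W,Y)$, with $Y$ real and possibly discrete, put
$$\Psi(Q)=\int\mathrm E_Q\big[Q(Y\ge y\mid W)^2\big]\,dQ_Y(y).$$
On $\mathcal P_c$ we have $\xi=6\Psi-2$.

**Lemma 6.1.** *(a) $|\Psi(Q)-\Psi(Q')|\le3\,\mathrm{TV}(Q,Q')$. (b) If $Y\in(0,1]$, replacing $Y$ by $\lceil kY\rceil$ changes $\Psi(Q)$ by at most $\max_jQ(\lceil kY\rceil=j)$.*

*Proof.* (a) The integrand lies in $[0,1]$. It equals the supremum of $\mathrm E_Q[2g(W)\mathbb 1(Y\ge y)-g(W)^2]$ over $[0,1]$-valued $g$, so it changes by at most $2\,\mathrm{TV}$. Changing $Q_Y$ costs at most $\mathrm{TV}$.

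(b) $\Psi(Q)$ is the probability that $Y''\le\min\{Y,Y'\}$, where $Y'$ is a conditionally independent copy of $Y$ given $W$ and $Y''$ is an independent copy. Rounding affects this event only if $Y''$ and the minimum fall in the same bin. ∎

Let $\Xi_r$ be the closure of $\{\xi(Q):\mathrm{KL}(Q\|P)\le r\}$. The set of such $Q$ is convex, so by Lemma 6.1(a), $\Xi_r$ is a compact interval. Clearly $J_P\le r$ on $\Xi_r$.

Let $\mathcal B$ be a partition of $\{1,\ldots,n\}$ into blocks of consecutive integers. Let $\hat Q_{\mathcal B}$ be the empirical law of the pairs (block containing $i$, $V_{[i]}$), and put $\xi_{\mathcal B}=6\Psi(\hat Q_{\mathcal B})-2$.

**Lemma 6.2.** *Let $N=o(n)$, and let $\mathfrak B_n$ consist of the partitions with at most $N$ blocks, each of size at most $N$. For all $r,\epsilon>0$,*
$$\limsup_{n\to\infty}\frac1n\log P\big(\mathrm{dist}(\xi_{\mathcal B},\Xi_r)>\epsilon\text{ for some }\mathcal B\in\mathfrak B_n\big)\le-r.$$

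*Proof.* **Step I.** This step reduces the problem to finitely many conditional laws. Fix $\delta>0$, let $\lambda=(r+\log2)/\delta$, and take an integer $k\ge e^\lambda$. Let $\Lambda=\lceil kV\rceil$, and let $P^k$ be the law of $(U,\Lambda)$. Divide the range of $U$ into $d$ equal cells, and let $p(j\mid a)$ be the probability that $\Lambda=j$ given that $U$ is in cell $a$. Let $\bar P$ be the law under which $U$ is uniform and, given $U$ in cell $a$, the label has law $p(\cdot\mid a)$.

Then $P^k\ll\bar P$. Also $\tau:=\mathrm{TV}(P^k,\bar P)\to0$ as $d\to\infty$, because cell averages of an integrable function converge to it in $L^1$. Fix $d$ with $\tau\le e^{-\lambda}$. By maximal coupling given $U$, extend the sample to i.i.d. triples $(U_i,V_i,\bar\Lambda_i)$ with $(U_i,\bar\Lambda_i)\sim\bar P$ and $P(\bar\Lambda_i\ne\Lambda_i)=\tau$.

A binomial variable with $n$ trials and success probability at most $e^{-\lambda}$ exceeds $\delta n$ with probability at most $2^ne^{-\lambda\delta n}=e^{-rn}$. So, outside an event of probability $(k+1)e^{-rn}$,
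$$\max_j\#\{i:\Lambda_i=j\}\le\delta n\quad\text{and}\quad\#\{i:\bar\Lambda_i\ne\Lambda_i\}\le\delta n. \tag{6.1}$$

**Step II.** This step bounds the cost of every arrangement that occurs. Given $\mathcal B\in\mathfrak B_n$, cut its blocks at the boundaries of the cells. There are now at most $N+d$ blocks, and each block $\beta$ lies in one cell $a_\beta$. Let $n_\beta$ be its size, $n_{\beta j}$ its number of labels $\bar\Lambda$ equal to $j$, and $n(a)$ the number of observations in cell $a$. Call these counts an *arrangement*, and define its cost by
$$H=\sum_{\beta,j}\frac{n_{\beta j}}n\log\frac{n_{\beta j}}{n\pi_{\beta j}},\qquad\pi_{\beta j}=\frac{n_\beta}{n(a_\beta)}\cdot\frac{p(j\mid a_\beta)}d.$$
With $q_\beta(j)=n_{\beta j}/n_\beta$, this reads
$$nH=\sum_an(a)\log\frac{d\,n(a)}n+\sum_\beta n_\beta\,\mathrm{KL}\big(q_\beta\,\|\,p(\cdot\mid a_\beta)\big).$$
Recall that $l$ independent draws from a law $p$ have empirical law $q$ with probability at most $e^{-l\,\mathrm{KL}(q\|p)}$. Apply this to the cell counts and then, given the $U_i$, to each block. A specified arrangement thus occurs with probability at most $e^{-nH}$. The number of arrangements is at most
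$$(n+1)^d\binom{n+k(N+d)}{n}=e^{o(n)}.$$
Hence, outside an event of probability $e^{-rn+o(n)}$, every $\mathcal B\in\mathfrak B_n$ yields an arrangement with $H\le r$.

**Step III.** This step turns such an arrangement into a distribution. The vector measure $A\mapsto(P(U\in A,\Lambda=j))_{j\le k}$ is atomless. By Lyapunov's convexity theorem, any set can be split into pieces carrying prescribed fractions of it. We can therefore split each occupied cell into Borel sets $A_\beta$, one for each of its blocks, with
$$P^k(A_\beta\times\{j\})=\pi_{\beta j}\quad\text{for all }j.$$
Summing over $j$ gives the Lebesgue measure of $A_\beta$, and shows that $\bar P(A_\beta\times\{j\})=\pi_{\beta j}$ as well.

Let $\ell(u,j)=n_{\beta j}/(n\pi_{\beta j})$ if $u\in A_\beta$ and $n_{\beta j}>0$, and $\ell=0$ otherwise. Define probability measures
$$dQ=\ell(u,\lceil kv\rceil)\,dP,\qquad dQ^k=\ell\,dP^k,\qquad d\bar Q=\ell\,d\bar P.$$
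Then $\mathrm{KL}(Q\|P)=\mathrm{KL}(\bar Q\|\bar P)=H\le r$, so $\xi(Q)\in\Xi_r$.

The function $f=(1-dP^k/d\bar P)_+$ lies in $[0,1]$ and has $\bar P$-mean $\tau$. By (2.3),
$$\mathrm{TV}(Q^k,\bar Q)=\int f\,d\bar Q\le\frac{r+\log(1+e^\lambda\tau)}\lambda\le\delta. \tag{6.2}$$

**Step IV.** This step compares $\xi(Q)$ with $\xi_{\mathcal B}$. Under $\bar Q$ the set $A_\beta$ has mass $n_\beta/n$, and at each of its points the label has conditional law $q_\beta$. So $\Psi(\bar Q)$ equals $\Psi$ of the discrete law $(n_{\beta j}/n)_{\beta,j}$.

That law arises from $\hat Q_{\mathcal B}$ by rounding $V$, changing at most $\delta n$ labels, and moving at most $dN$ observations to new blocks. Lemma 6.1 and (6.1) give
$$|\Psi(\hat Q_{\mathcal B})-\Psi(\bar Q)|\le4\delta+3dN/n.$$
By (6.1) and (6.2), each label has $Q^k$-probability at most $3\delta$. A second use of Lemma 6.1 gives $|\Psi(\bar Q)-\Psi(Q)|\le6\delta$. Thus $|\xi_{\mathcal B}-\xi(Q)|\le60\delta+o(1)$, and it suffices to take $\delta<\epsilon/60$. ∎

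*Proof of Theorem 3.1.* Let $f_i(v)=\mathbb 1(v\le R_{[i]}/n)$, so that $\langle f_i,f_j\rangle=\min\{R_{[i]},R_{[j]}\}/n$. For a set $\beta$ of positions, let $f_\beta$ be the mean of the $f_i$ over $\beta$. Then
$$\Psi(\hat Q_{\mathcal B})=\frac1n\sum_{\beta\in\mathcal B}|\beta|\,\|f_\beta\|^2.$$

(i) Let $L=M+1$ and $\omega_i=\{i,\ldots,i+M\}$ modulo $n$. Two positions at lag $m\le M$ share $L-m$ of these windows. Hence
$$\xi^\circ_{n,M}=\frac6n\sum_{i=1}^n\|f_{\omega_i}\|^2-2+O(1/M).$$
Form a partition $\mathcal B_i$ from the $\lfloor n/L\rfloor$ windows $\omega_i,\omega_{i+L},\ldots$ and the leftover arc, with one extra cut between $n$ and $1$. Averaging over $i$ gives, deterministically,
$$\xi^\circ_{n,M}=\frac1n\sum_{i=1}^n\xi_{\mathcal B_i}+O(1/M+M/n).$$
Since $\Xi_r$ is an interval, Lemma 6.2 implies
$$P\big(\mathrm{dist}(\xi^\circ_{n,M},\Xi_r)>\epsilon\big)\le e^{-rn+o(n)}.$$
If $F$ is closed and $r<\inf_FJ_P$, then $F$ has positive distance from $\Xi_r$. This proves the large deviation upper bound.

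By Lemma 6.1(a) and Pinsker's inequality, $J_P(t)\ge(t-\xi(P))^2/162$. The Borel–Cantelli lemma now gives strong consistency at every $P$, and Proposition 2.1 supplies the lower bound. The two bounds for the event $|\xi^\circ_{n,M}-\xi(P)|>\epsilon$ agree at each continuity point of the monotone function $\epsilon\mapsto\inf\{J_P(t):|t-\xi(P)|\ge\epsilon\}$.

(ii) On cyclic sequences of functions, use the inner product $\langle f,g\rangle_n=n^{-1}\sum_i\langle f_i,g_i\rangle$. Let $(Ag)_i=M^{-1}\sum_{m=1}^Mg_{i+m}$, which is a contraction. Then $\xi_{n,M}=6\langle f,Af\rangle_n-2+O(M/n)$.

Let $\mathcal B$ have blocks of size $\lceil\sqrt M\rceil$, the last possibly shorter, and let $\Pi$ be the projection that averages within blocks. For $[0,1]$-valued $g$, consecutive entries of $Ag$ and of $A^*g$ differ by at most $1/M$. Hence $Ag-\Pi Ag$ and $A^*g-\Pi A^*g$ are $O(M^{-1/2})$, and
$$\langle f,Af\rangle_n=\langle A^*\Pi f,\Pi f\rangle_n+O(M^{-1/2})\le\langle\Pi f,\Pi f\rangle_n+O(M^{-1/2}).$$
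So $\xi_{n,M}\le\xi_{\mathcal B}+o(1)$. If $r<\inf_{[t,\infty)}J_P$, then $\max\Xi_r<t$, and Lemma 6.2 applies. ∎

### 6.2 Proof of Theorem 3.2

**Lemma 6.3.** *Let $g$ be a square integrable map from $[0,1]$ to $L^2[0,1]$. Then*
$$\max_{m\le M}\frac1n\sum_{i=1}^n\mathrm E\|g(U_{[i+m]})-g(U_{[i]})\|^2\to0.$$

*Proof.* The square root of this quantity is a seminorm in $g$. It is at most $2\|g\|$, because $i\mapsto i+m$ is a bijection modulo $n$. For a step function the quantity is $O(M/n)$, and step functions are dense. ∎

In particular $b_n\to0$. Let $S$ be the double sum in (2.2), and let $S^{(k)}$ be the same sum computed from the sample without observation $k$. Put
$$\Delta_k=\frac{S-S^{(k)}}n-\phi(U_k,V_k),\qquad\bar\Delta=\frac1n\sum_{k=1}^n|\Delta_k|.$$

**Step I.** This step computes the effect of one observation. Let $\nu=\sum_{i,m}w_m\delta_{(V_{[i]},V_{[i+m]})}$, and define $\nu^{(k)}$ likewise without observation $k$. If $k=[i]$, inserting $k$ increases by one the lag of each pair that straddles it. Hence
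$$\mu_k:=\nu-\nu^{(k)}=\sum_{m=1}^Mw_m\big\{\delta_{(V_k,V_{[i+m]})}+\delta_{(V_{[i-m]},V_k)}\big\}-\frac2{M(M+1)}\sum_{\substack{a,b\ge1\\a+b\le M+1}}\delta_{(V_{[i-a]},V_{[i+b]})}.$$
The first sum has mass 2 and the subtracted term has mass 1.

Let $h_n(t)=n^{-1}\nu\{(v,v'):\min(v,v')<t\le\max(v,v')\}$, and define $h_n^{(k)}$ in the same way from $n^{-1}\nu^{(k)}$. Then $|h_n-h_n^{(k)}|\le3/n$, $S/n=\sum_lh_n(V_l)$ and $S^{(k)}/n=\sum_{l\ne k}h_n^{(k)}(V_l)$. With $F_n$ the empirical distribution function of the $V_l$, it follows that
$$\frac{S-S^{(k)}}n=h_n^{(k)}(V_k)+\int|F_n(v)-F_n(v')|\,d\mu_k(v,v'). \tag{6.3}$$
In particular $|\Delta_k|\le C$.

Now replace one observation. This changes $F_n$, $h_n$ and all $h_n^{(k)}$ by $O(1/n)$ uniformly. Among the other indices $k$, it changes $\mu_k$ for only $O(M)$ of them, each by $O(1/M)$ in total variation. Thus $\bar\Delta$ and $h_n(t)$ have bounded differences $C/n$.

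**Step II.** This step shows that $\epsilon_n:=\mathrm E\bar\Delta\to0$ and proves (iii). Two independent variables with distribution functions $G$ and $G'$ fall on opposite sides of a continuity point $t$ with probability
$$\big\{G(1-G)+G'(1-G')+(G-G')^2\big\}(t). \tag{6.4}$$
Conditioning on the $U_l$ therefore gives $\mathrm Eh_n\ge h$ and $\int(\mathrm Eh_n-h)=b_n$. Also $\mathrm{Var}\,h_n(t)\le C/n$, and $V_k$ is uniform and independent of $h_n^{(k)}$. Hence $\mathrm E|h_n^{(k)}(V_k)-h(V_k)|\to0$, and
$$\mathrm ES/n^2=\int h+b_n+O(1/n).$$
Since $\int h=(1-\xi)/3$, this proves (iii).

In the last term of (6.3), replacing $F_n$ by $\iota$ costs $O(n^{-1/2})$ in $L^1$. Condition on all the $U_l$ and on $V_k$. Then $\int|v-v'|\,d\mu_k$ is a function of $2M$ independent variables with bounded differences $C/M$, so its variance is $O(1/M)$.

If these variables all had law $G_{U_k}$, then by integrating (6.4) its mean would be $2\|\mathbb 1(V_k\le\cdot)-G_{U_k}\|^2$. The actual mean differs from this by at most
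$$\frac CM\sum_{|m|\le M}\|G_{U_{[i+m]}}-G_{U_{[i]}}\|.$$
The average of this bound over $i$ tends to zero in $L^1$ by Lemma 6.3. Hence $\epsilon_n\to0$.

**Step III.** This step bounds the remainder $Z=S/n-\sum_k\phi(U_k,V_k)$. Note that $Z-\Delta_k$ does not depend on observation $k$. Let $\chi(\lambda)=\log\mathrm Ee^{\lambda(Z-\mathrm EZ)}$, and let $\mathrm E_\lambda$ denote expectation under the law of the sample tilted by $e^{\lambda Z}$. That law has relative entropy $\mathcal H(\lambda)=\lambda\chi'(\lambda)-\chi(\lambda)$.

The modified logarithmic Sobolev inequality (Boucheron, Lugosi and Massart, 2013, Theorem 6.6) states that
$$\mathcal H(\lambda)\le\sum_k\mathrm E_\lambda\big[e^{-\lambda\Delta_k}+\lambda\Delta_k-1\big].$$
For $|\lambda|\le1$ this gives $\mathcal H(\lambda)\le Cn\lambda^2\,\mathrm E_\lambda\bar\Delta$, and in particular $\mathcal H(\lambda)\le Cn\lambda^2$. By bounded differences, $\bar\Delta$ is sub-Gaussian with variance factor $C/n$. So (2.3) yields
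$$\mathrm E_\lambda\bar\Delta\le\epsilon_n+C\sqrt{\mathcal H(\lambda)/n}\le\epsilon_n+C|\lambda|.$$
Integrating $(\chi(\lambda)/\lambda)'=\mathcal H(\lambda)/\lambda^2$, we obtain
$$\chi(\lambda)\le Cn\lambda^2(\epsilon_n+|\lambda|),\qquad|\lambda|\le1. \tag{6.5}$$

Finally,
$$(n+1)(\xi^\circ_{n,M}-\mathrm E\xi^\circ_{n,M})=\sum_k\psi(U_k,V_k)-3(Z-\mathrm EZ).$$
Taking $\lambda=\pm x/\sqrt n$ in (6.5), with $x$ arbitrarily large, gives $Z-\mathrm EZ=o_P(\sqrt n)$ and hence (i). Taking $\lambda=\pm xt_n$ gives, for all $x,\delta>0$,
$$P(|Z-\mathrm EZ|>\delta nt_n)\le2\exp\{-nt_n^2(x\delta-o(1))\}.$$
So (ii) follows from the moderate deviation theorem for sums of bounded i.i.d. variables. ∎

### 6.3 Proof of Theorems 4.1 and 5.1

The Lebedev–Milin inequality (Duren, 1983, Chapter 5) states that $\sum_{k\ge0}|\beta_k|^2\le\exp\sum_{k\ge1}k|\alpha_k|^2$ whenever $\sum_{k\ge0}\beta_kz^k=\exp\sum_{k\ge1}\alpha_kz^k$. With $\alpha_k=a_k/\sqrt2$ real, Parseval's identity turns it into
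$$\log\int_0^1\exp\Big(\sum_{k\le d}a_ke_k\Big)\le\frac12\sum_{k\le d}ka_k^2. \tag{6.6}$$
Also, for any distribution function $G$ on $[0,1]$, expanding $G-\iota$ in a sine series gives
$$\|G-\iota\|^2=\sum_{k\ge1}\frac{(\int e_k\,dG)^2}{(\pi k)^2}. \tag{6.7}$$

**Lemma 6.4.** *Let $\tilde G$ be the empirical distribution function of $L$ independent uniform variables. For every $0<\lambda<\pi^2/2$,*
$$C_\lambda:=\sup_L\mathrm E\exp\big(\lambda L\|\tilde G-\iota\|^2\big)<\infty.$$

*Proof.* Let $\Gamma_k=\sqrt L\int e_k\,d\tilde G$. By (6.6), $\mathrm E\exp(\sum_{k\le d}a_k\Gamma_k)\le\exp(\frac12\sum_{k\le d}ka_k^2)$. Average this over independent $a_k\sim N(0,2\lambda'/(\pi k)^2)$, where $\lambda'<\pi^2/2$, to get
$$\mathrm E\exp\Big(\lambda'\sum_{k\le d}\frac{\Gamma_k^2}{(\pi k)^2}\Big)\le\prod_{k\le d}\Big(1-\frac{2\lambda'}{\pi^2k}\Big)^{-1/2}.$$
In particular $\mathrm Ee^{\Gamma_1^2/4}\le\sqrt2$. All $\Gamma_k$ have the same law. So with $\tau_d=\sum_{k>d}(\pi k)^{-2}$, Jensen's inequality gives
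$$\mathrm E\exp\Big(\frac1{4\tau_d}\sum_{k>d}\frac{\Gamma_k^2}{(\pi k)^2}\Big)\le\sqrt2.$$
Take $\lambda'\in(\lambda,\pi^2/2)$ and $d$ so large that $\lambda/\lambda'+4\lambda\tau_d\le1$. Hölder's inequality and (6.7) finish the proof. ∎

Let $L=M+1$. Let $\hat G_i$ and $\tilde G_i$ be the empirical distribution functions of $R_{[j]}/(n+1)$ and of $V_{[j]}$, respectively, over $j\in\omega_i$. The average of the $\hat G_i$ is the distribution function of the uniform law on $\{1/(n+1),\ldots,n/(n+1)\}$. The average of $\int\hat G_i(1-\hat G_i)$ is $M(1-\xi^\circ_{n,M})/(6L)$. Expanding the square therefore gives
$$W:=\frac6n\sum_{i=1}^n\|\hat G_i-\iota\|^2=\frac ML\,\xi^\circ_{n,M}+\frac1L-\frac1{n+1}. \tag{6.8}$$
We also use the Cramér–von Mises formula: the empirical distribution function $G$ of $v_1\le\cdots\le v_L$ satisfies
$$\|G-\iota\|^2=\frac1L\sum_{a=1}^L\Big(v_a-\frac{2a-1}{2L}\Big)^2+\frac1{12L^2}. \tag{6.9}$$

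**Lemma 6.5.** *Under Assumption 5.1, $\xi(P_\theta)\sim6\theta^2\sum_{j,k}s_{jk}^2/(\pi k)^2$. If $\theta_n\to0$ and $M\theta_n^2\to\infty$, then $\xi^\circ_{n,M}/\xi(P_{\theta_n})\to1$ in probability under $P_{\theta_n}$.*

*Proof.* Let $g_\theta(u)=(G_u-\iota)/\theta$ and $g(u)(v)=\int_0^vs(u,w)\,dw$. Write $c_\theta-1=2\rho+\rho^2$ with $\rho=\sqrt{c_\theta}-1$, and put $q_\theta(u)=\int_0^1\rho(u,v)^2\,dv\le2$. The functions $q_\theta/\theta^2$ converge in $L^1$ and $q_\theta\to0$ in measure, so $\int q_\theta^2=o(\theta^2)$. Hence $g_\theta\to g$ in $L^2$. Since $\|g\|^2=\sum s_{jk}^2/(\pi k)^2$, the first claim follows from (2.1).

By (6.9), $\|\hat G_i-\iota\|$ and $\|\tilde G_i-\iota\|$ differ by at most $\max_j|R_j/(n+1)-V_j|=O_P(n^{-1/2})$. Given the $U_l$, the mean of $\tilde G_i$ is $\bar G_i=L^{-1}\sum_{j\in\omega_i}G_{U_{[j]}}$, and $\mathrm E\|\tilde G_i-\bar G_i\|^2\le1/L$. By Lemma 6.3 and the convergence $g_\theta\to g$,
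$$\frac1n\sum_i\mathrm E\|\bar G_i-\iota-\theta_ng(U_{[i]})\|^2=o(\theta_n^2).$$
The triangle inequality and the law of large numbers give $\sqrt{W/6}=\theta_n\|g\|+o_P(\theta_n)$. Now use (6.8). ∎

*Proof of Theorem 4.1.* We have $\mathrm{KL}(Q\|P_0)\ge I(Q)$, with equality for copulas. For fixed $t$ the claim therefore follows, for both coefficients, from Theorem 3.1 and Propositions 2.1 and 2.2. By monotonicity it extends to $t_n\to t\in(0,1)$. Passing to subsequences, it remains to treat $t_n\to0$.

Let $N=\lfloor n/L\rfloor$ and $\lambda<\pi^2/2$. The quantity $NW/6$ is the average over $i$ of $\sum_{l=0}^{N-1}\|\hat G_{i+lL}-\iota\|^2$, a sum over disjoint windows. Under $P_0$ we have $\mathrm E[V_j\mid\text{ranks}]=R_j/(n+1)$, and the ranks determine the order within each window. So (6.9) gives
$$\|\hat G_i-\iota\|^2\le\mathrm E\big[\|\tilde G_i-\iota\|^2\mid\text{ranks}\big].$$
Two uses of Jensen's inequality, followed by Lemma 6.4, yield $\mathrm E\exp(\lambda LNW/6)\le C_\lambda^N$. Since $LW\ge M\xi^\circ_{n,M}$,
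$$P_0(\xi^\circ_{n,M}\ge t_n)\le\exp\{-N(\lambda Mt_n/6-\log C_\lambda)\}=\exp\{-(1+o(1))\lambda nt_n/6\}.$$

For the reverse bound, let $Q_\theta$ have density $1+\theta e_1(u)e_1(v)$. Then
$$\xi(Q_\theta)=6\theta^2/\pi^2,\qquad I(Q_\theta)\sim\theta^2/2. \tag{6.10}$$
Choose $\theta_n$ with $\xi(Q_{\theta_n})=(1+\epsilon)t_n$. Lemma 6.5 gives $Q_{\theta_n}(\xi^\circ_{n,M}\ge t_n)\to1$, so by (2.4),
$$-\log P_0(\xi^\circ_{n,M}\ge t_n)\le(1+\epsilon+o(1))\,\pi^2nt_n/12.$$
Let $\lambda\uparrow\pi^2/2$ and $\epsilon\downarrow0$, and use Proposition 2.2. ∎

The upper bounds on efficiency all rest on one observation. Suppose that $T_n\le t_n$ with probability tending to one under the alternative, and that $Q_n(T_n\ge t_n)\to1$ for some copulas $Q_n$. On the first event $p_n\ge P_0(T_n\ge t_n)$. So by (2.4), with probability tending to one,
$$-\log p_n\le(1+o(1))\{nI(Q_n)+\log2\}. \tag{6.11}$$

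*Proof of Theorem 5.1.* (i) By Lemma 6.5 and Theorem 4.1,
$$-\log p_n=(1+o_P(1))\,\frac{\pi^2}{12}\,n\,\xi(P_{\theta_n})=(1+o_P(1))\,\frac{n\theta_n^2}2\sum_{j,k}\frac{s_{jk}^2}{k^2}.$$

(ii) Apply (6.11) with $Q_n=Q_{a\theta_n}$ from (6.10), for any $a^2>\sum s_{jk}^2/k^2$.

(iii) These U-statistics have bounded kernels that are degenerate under $P_0$. If $F_\theta$ is the distribution function of $P_\theta$, their means are nonzero, nonnegative combinations of $\int(F_\theta-uv)^2dP_\theta$ and $\int(F_\theta-uv)^2dP_0$ (Drton, Han and Shi, 2020). Both integrals are asymptotic to $\pi^{-4}\theta^2\sum s_{jk}^2/(jk)^2$, because $(c_\theta-1)/\theta\to s$ in $L^1$.

Under $P_\theta$ the first Hoeffding projection is $O(\mathrm{TV}(P_\theta,P_0))=O(\theta)$. The variances are therefore $O(\theta_n^2/n+n^{-2})=o(\theta_n^4)$, so each statistic divided by its mean tends to one. Apply (6.11) with $Q_n=Q_{a\theta_n}$, for any $a^2>\sum s_{jk}^2/(jk)^2$. ∎

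## Appendix A Proof of the remaining results

### A.1 Proof of Proposition 2.2

For a copula, both $\xi$ and $I=\int\mathrm{KL}(G_u\|\iota)\,du$ are integrals over $u$ of a function of $G_u$. Squeezing two copulas into the strips $u\le p$ and $u>p$ therefore averages both quantities with weights $p$ and $1-p$. So $J$ is convex. Taking one of the two copulas to be $P_0$ shows that the constraint $\xi=t$ may be replaced by $\xi\ge t$.

The uniform law on $k$ equal diagonal squares has $\xi=1-1/k$ and $I=\log k$, so $J$ is finite. Since $J\ge0=J(0)$, convexity gives continuity on $[0,1)$.

Let $\gamma_k=\int e_k\,dG$. Inequalities (2.3) and (6.6) with $a_k=\gamma_k/k$, followed by (6.7), give
$$\mathrm{KL}(G\|\iota)\ge\frac12\sum_k\frac{\gamma_k^2}k\ge\frac{\pi^2}2\|G-\iota\|^2.$$
This is the known sharp transportation inequality on an interval (cf. Otto and Villani, 2000). Integrating over $u$ gives $I\ge\pi^2\xi/12$, which with convexity makes $J$ strictly increasing. Sharpness at zero follows from (6.10). ∎

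### A.2 Proof of Theorem 4.2

Part (i) follows from Theorem 4.1, strong consistency and the continuity of $J$. For (ii), apply (6.11) with any fixed copula $Q$ having $\xi(Q)>\xi(P)$, and take the infimum.

For (iii), fix $a\in(10M\xi(P),1)$. Let the $U_i$ be i.i.d. uniform. Independently, let the pairs $(V_{[2i-1]},V_{[2i]})$ be i.i.d. with density $1+a(1-2v)(1-2v')$, and let any leftover $V$ be uniform. Each pair has $\chi^2$-divergence $a^2/9$ from independence. So this law has relative entropy at most $na^2/18$ with respect to the null law of the sample.

Within a pair the mean of the minimum is $1/3+a/30$, and for any other two positions it is $1/3$. Hence $\xi_{n,M}\to a/(10M)>\xi(P)$ in probability under this law. The argument for (6.11) gives $-n^{-1}\log p_n\le a^2/18+o_P(1)$. Let $a\downarrow10M\xi(P)$. ∎

### A.3 Proof of Theorem 4.3

We hide dependence at scales that the sample cannot resolve, a device familiar from Devroye (1982) and Shah and Peters (2020).

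**Step I.** This step constructs random copulas. Let $N_1<N_2<\cdots$ be integers to be chosen, and let $\varepsilon_k(l)$ be independent fair bits. Write $d_i(u)$ for the $i$-th binary digit of $u$, and set
$$g_k(u)=d_{N_k+1}(u)+\varepsilon_k(\lfloor2^{N_k}u\rfloor)\pmod2.$$
For every realization of $\varepsilon$, the variables $g_k(U)$ are independent fair bits.

For $1\le j\le\infty$, let $Q_j$ be the law of $(U,V)$ in which the $k$-th digit of $V$ is $g_k(U)$ for $k\le j$ and a fresh fair bit for $k>j$. Define $Q'_j$ in the same way, except that the first digit is always fresh. All of these are copulas. For finite $j$ they have bounded densities, with $I(Q_j)=j\log2$ and $I(Q'_j)=(j-1)\log2$. Under $Q_\infty$, $V$ is a function of $U$, and under $Q'_\infty$ it is not.

Suppose $U_1,\ldots,U_n$ lie in distinct dyadic intervals of length $2^{-N_{j+1}}$. After averaging over the $\varepsilon_k$ with $k>j$, the bits $g_k(U_i)$ for $k>j$ are then independent and fair. Writing $\mathbb E$ for expectation over $\varepsilon$, we obtain
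$$\mathrm{TV}\big(\mathbb EQ_j^{\otimes n},\mathbb EQ_\infty^{\otimes n}\big)\le n^22^{-N_{j+1}},$$
and likewise for the primed laws.

**Step II.** This step chooses the scales. Let $\bar T_n$ be $T_n$ truncated to $[0,1]$. Given $N_1,\ldots,N_j$, there are finitely many possible $Q_j$ and $Q'_j$. Choose $n_j\ge j$ so that $|\mathrm E_Q\bar T_{n_j}-\Theta(Q)|\le1/j$ for all of them. Then choose $N_{j+1}>N_j$ with $n_j^22^{-N_{j+1}}\le1/j$. It follows that
$$\big|\mathbb E\,\Theta(Q_j)-\mathbb E\,\mathrm E_{Q_\infty}\bar T_{n_j}\big|\le2/j,$$
and likewise for the primed laws.

The values $\Theta(Q_\infty)$ and $\Theta(Q'_\infty)$ are measurable in $\varepsilon$, being limits of expectations of $\bar T_n$. Dominated convergence gives
$$\mathbb E\,\Theta(Q_j)\to1,\qquad\mathbb E\,\Theta(Q'_j)\to\mathbb E\,\Theta(Q'_\infty)<1.$$
Fix $t$ strictly between these limits. Some realization $Q$ of some $Q_{j_0}$ has $\Theta(Q)>t$. For every large $j$, some realization $P$ of $Q'_j$ has $\Theta(P)<t$. Under this $P$, (6.11) gives $\mathrm{Eff}_n\le j_0/(j-1)+o_P(1)$. Take $j$ large. ∎

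### A.4 Proof of Theorem 5.2

By the chain rule, $\sum_kr_k=I(P)/\log2$, so $\eta=0$ exactly under independence. Also $\eta\le\sum_k2^{-k}=1$. Equality holds exactly when each $B_k$ is a function of $(X,B_1,\ldots,B_{k-1})$, that is, when $Y$ is a function of $X$.

**Step I.** This step proves (i). Copulas are Lipschitz, so the empirical copula is within $O_P(n^{-1/2})$ of the true one in supremum norm, uniformly over $P$. For fixed $k$, the $K\times2^k$ table of the row and the first $k$ digits is therefore within $O_P(K/\sqrt n)$ of its population version in total variation. The corresponding entropies differ by $O_P(K\log n/\sqrt n)=o_P(1)$.

By martingale convergence, the mutual information of the population table tends to $I(X;B_1,\ldots,B_k)$. Hence $\hat r_k\to r_k$. Since the $k$-th term of $\eta_{n,K}$ is at most $2^{-k}$, (i) follows.

**Step II.** This step bounds the null tail. Let $\hat I$ be the mutual information of the $K\times K$ table, so that $\eta_{n,K}\log2\le\hat I$. We show that for $2\le K\le n$,
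$$P_0(\hat I\ge t)\le\exp\{CK^2\log K-(1-2/K)\,nt\}. \tag{A.1}$$
Let $n_a\ge n/(2K)$ be the row sizes, $q$ the vector of column proportions, and $\hat q_a$ the empirical law of the columns in row $a$. Then $n\hat I=\sum_aH_a$, where $H_a=n_a\mathrm{KL}(\hat q_a\|q)$. If $\hat I\ge t$, then $\sum_{a'\ne a}H_{a'}\ge(1-1/K)nt$ for some $a$.

Under $P_0$, the column labels are distributed as i.i.d. draws from $q$ conditioned to have totals $nq$. The labels outside row $a$ thus have a density, with respect to i.i.d. draws, of at most
$$\frac{\max_x\Pr\{\mathrm{Mult}(n_a,q)=x\}}{\Pr\{\mathrm{Mult}(n,q)=nq\}}\le e^{K+1}(2K)^{K/2}.$$
To see this bound, write each multinomial as independent Poisson variables conditioned on their sum. Then use $\max_x\Pr\{\mathrm{Poi}(\mu)=x\}\le\mu^{-1/2}$, and $\Pr\{\mathrm{Poi}(l)=l\}\ge1/(e\sqrt l)$ for integers $l\ge1$.

For i.i.d. draws, Agrawal (2020) proved that $\mathrm Ee^{\lambda H_a}\le(1-\lambda)^{-(K-1)}$ for $0\le\lambda<1$. Markov's inequality with $\lambda=1-1/K$ and a union bound over $a$ give (A.1). Consequently
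$$-\log p_n\ge(1-2/K)\,n\,\eta_{n,K}\log2-CK^2\log K. \tag{A.2}$$

**Step III.** This step proves (ii). Fix $d$, and merge rows and columns into a $2^d\times2^d$ table. Let $\bar s$ be the average of $s$ over the corresponding dyadic squares. Since $\sqrt n\,\theta_n\to\infty$, the cell frequencies are $4^{-d}\{1+\theta_n\bar s+o_P(\theta_n)\}$. So this table has mutual information $\theta_n^2\{\|\bar s\|^2/2+o_P(1)\}$.

Let $\tilde r_k$, $k\le d$, be the analogues of $\hat r_k$ for this table. They tend to zero in probability, and $\tilde r_k\le\hat r_k$ by the data processing inequality. Hence
$$\eta_{n,K}\log2\ge(1+o_P(1))\sum_{k\le d}\tilde r_k\log2=\theta_n^2\{\|\bar s\|^2/2+o_P(1)\}.$$
As $d\to\infty$ we have $\|\bar s\|\to\|s\|$. So (A.2) gives $\mathrm{Eff}_n\ge1-o_P(1)$. Since $\mathrm{Eff}_n\ge0$, (4.1) forces $\mathrm{Eff}_n\to1$ in probability. ∎

## References

- Agrawal, R. (2020). Finite-sample concentration of the multinomial in relative entropy. *IEEE Trans. Inform. Theory* 66.
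- Auddy, A., Deb, N. and Nandy, S. (2024). Exact detection thresholds and minimax optimality of Chatterjee's correlation coefficient. *Bernoulli* 30.
- Azadkia, M. and Dette, H. (2026). Kernel estimation of Chatterjee's dependence coefficient. arXiv:2602.14206.
- Bahadur, R. R. (1967). Rates of convergence of estimates and test statistics. *Ann. Math. Statist.* 38.
- Bahadur, R. R., Zabell, S. L. and Gupta, J. C. (1980). Large deviations, tests, and estimates. In *Asymptotic Theory of Statistical Tests and Estimation*. Academic Press.
- Bickel, P. J. (2022). Measures of independence and functional dependence. arXiv:2206.13663.
- Boucheron, S., Lugosi, G. and Massart, P. (2013). *Concentration Inequalities*. Oxford University Press.
- Bücher, A. and Dette, H. (2025). On the lack of weak continuity of Chatterjee's correlation coefficient. arXiv:2410.11418.
- Cao, S. and Bickel, P. J. (2020). Correlations with tailored extremal properties. Preprint.
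- Chatterjee, S. (2021). A new coefficient of correlation. *J. Amer. Statist. Assoc.* 116.
- Chatterjee, S. (2022). A survey of some recent developments in measures of association. arXiv:2211.04702.
- Deb, N., Ghosal, P. and Sen, B. (2020). Measuring association on topological spaces using kernels and geometric graphs. Preprint.
- Dette, H. and Han, F. (2026). Efficient estimation of measures of functional dependence. arXiv:2610.25421.
- Dette, H., Siburg, K. F. and Stoimenov, P. A. (2013). A copula-based non-parametric measure of regression dependence. *Scand. J. Stat.* 40.
- Devroye, L. (1982). Any discrimination rule can have an arbitrarily bad probability of error for finite sample size. *IEEE Trans. Pattern Anal. Mach. Intell.* 4.
- Drton, M., Han, F. and Shi, H. (2020). High-dimensional consistent independence testing with maxima of rank correlations. *Ann. Statist.* 48.
- Duren, P. L. (1983). *Univalent Functions*. Springer.
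- Groeneboom, P., Lepage, Y. and Ruymgaart, F. H. (1976). Rank tests for independence with best strong exact Bahadur slope. *Z. Wahrsch. Verw. Gebiete* 36.
- Hoeffding, W. (1965). Asymptotically optimal tests for multinomial distributions. *Ann. Math. Statist.* 36.
- Inglot, T. and Ledwina, T. (1996). Asymptotic optimality of data-driven Neyman's tests for uniformity. *Ann. Statist.* 24.
- Janssen, A. (2000). Global power functions of goodness of fit tests. *Ann. Statist.* 28.
- Kallenberg, W. C. M. (1983). Intermediate efficiency, theory and examples. *Ann. Statist.* 11.
- Kallenberg, W. C. M. and Ledwina, T. (1999). Data-driven rank tests for independence. *J. Amer. Statist. Assoc.* 94.
- Klein, T. et al. (2024). Asymptotic efficiency for Sobol' and Cramér–von Mises indices under two designs of experiments. Preprint.
- Lin, Z. and Han, F. (2023). On boosting the power of Chatterjee's rank correlation. *Biometrika* 110. arXiv:2108.06828.
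- Liu, S., Shao, Q.-M. and Xu, J. (2026). Cramér-type moderate deviation for double index permutation statistics. arXiv:2603.25459.
- Nikitin, Ya. (1995). *Asymptotic Efficiency of Nonparametric Tests*. Cambridge University Press.
- Otto, F. and Villani, C. (2000). Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality. *J. Funct. Anal.* 173.
- Reshef, D. N., Reshef, Y. A., Sabeti, P. C. and Mitzenmacher, M. (2018). An empirical study of the maximal and total information coefficients and leading measures of dependence. *Ann. Appl. Stat.* 12.
- Shah, R. D. and Peters, J. (2020). The hardness of conditional independence testing and the generalised covariance measure. *Ann. Statist.* 48.
- Shi, H., Drton, M. and Han, F. (2022). On the power of Chatterjee's rank correlation. *Biometrika* 109.
- Tusnády, G. (1977). On asymptotically optimal tests. *Ann. Statist.* 5.
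- Zhang, K. (2019). BET on independence. *J. Amer. Statist. Assoc.* 114.
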